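# An elementary proof of the Dharmasena–Poletsky theorem on analytic discs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a connected complex manifold of dimension $n$, let $A\subsetneq M$ be a closed analytic subset, and let $w_0\in W=M\setminus A$. A *disc* is a continuous map $u:(\overline{\mathbb D},\mathbb T,1)\to(M,W,w_0)$, where $\mathbb D$ is the unit disc and $\mathbb T=\partial\mathbb D$. It is *analytic* if it is holomorphic in $\mathbb D$. Homotopy classes of discs form the group $G=\pi_2(M,W,w_0)$. Let $S\subset G$ be the set of classes of analytic discs.

The main theorem of Dharmasena and Poletsky is the following [DP, Theorem 7.2].

**Theorem A.** *The set $S$ is a submonoid of $G$, and:*

1. *$S\cap S^{-1}=\{e\}$;*
2. *$G=SS^{-1}=S^{-1}S$;*
3. *$S$ is reversible: $aS\cap bS\ne\emptyset$ and $Sa\cap Sb\ne\emptyset$ for all $a,b\in S$.*

**Previous work.** For an algebraic hypersurface in $\mathbb C^n$, Rudolph [Ru] showed that the boundary of an analytic disc is a product of conjugates of positive meridians. He proved the converse for $n=1$ and for the discriminant.

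The only proof of Theorem A that I know is in [DP, §§2–7]. It first constructs a product on the components of the space of analytic discs. That construction uses Stein neighbourhoods of graphs [P], embeddings of Stein manifolds, Mergelyan approximation for manifold-valued maps, Radó's theorem and prime ends. One can shorten it by quoting manifold-valued approximation theorems more directly (see [FFW]), but the analytic work then remains in the citation.

**What is new.** Sections 2–4 give a complete proof of Theorem A with none of these tools. We use only transversality, the Riemann mapping theorem for Jordan domains, the Cauchy transform and the contraction principle.

The idea is to restrict a smooth disc to a Jordan domain of very small area that contains its intersections with $A$. On such a domain, Picard iteration makes the map holomorphic. If all the intersections are positive, the correction preserves the homotopy class.

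Solving nonlinear Cauchy–Riemann equations by iteration goes back to Nijenhuis and Woolf [NW], and Rosay [Ro] studied the correction of almost holomorphic discs. The map $E$ in Lemma 2 is a simple form of Gromov's composed sprays [Gr].

Sections 5 and 6 are not needed for Theorem A. They treat the other two results announced in the abstract of [DP]. Section 5 shows that the injectivity theorem [DP, Theorem 8.4] is false as stated, and proves a corrected version by the same iteration. Section 6 gives a short construction of the product for arbitrary domains. Statements and numbering refer to the arXiv version of [DP].

## 2. Transverse discs

Let $A^*$ be the set of points near which $A$ is a smooth hypersurface $\{\varphi=0\}$, with $\varphi$ holomorphic and $d\varphi\neq0$. The rest of $A$ is a countable union of submanifolds of real codimension at least four.

A *crossing* of a disc $u$ is a point $z\in u^{-1}(A)$. We call $u$ *transverse* if, at every crossing $z$, the map $u$ is smooth near $z$, the point $u(z)$ lies in $A^*$, and
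$$\varphi(u(z+h))=\alpha h+\beta\bar h+O(|h|^2),\qquad |\alpha|\ne|\beta|.$$
The *sign* of the crossing is the sign of $|\alpha|-|\beta|$. A transverse disc has finitely many crossings. It is *positive* if all of them are positive; there may be none.

Generic discs and generic homotopies miss $A\setminus A^*$ and are transverse to $A^*$. Thus every class contains a transverse disc, and the sum of the signs is a homotopy invariant. This is the intersection number, a homomorphism $\nu:G\to\mathbb Z$.

We also allow the source of a disc to be a closed Jordan domain $K$ with $1\in\partial K$. We identify $K$ with $\overline{\mathbb D}$ by a Riemann map fixing $1$. Any other orientation-preserving homeomorphism fixing $1$ gives the same homotopy class.

**Lemma 1.** *Given distinct points $x_1,\dots,x_k\in\mathbb D$ and distinct points $z_1,\dots,z_k\in\mathbb D$, there is a diffeomorphism $\Phi$ of $\overline{\mathbb D}$, equal to the identity near $\mathbb T$, with $\Phi(x_j+h)=z_j+h$ for small $h$. If the $z_j$ depend smoothly on $t\in[0,1]$, then $\Phi$ can be chosen to do so.*

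*Proof.* Move the points $x_j$ to the points $z_j$ without collisions. Integrate a compactly supported time-dependent vector field which, near each moving point, equals the velocity of that point. For a family, first reach the points $z_j(0)$ and then continue along $z_j(t)$. ∎

## 3. Making a positive disc analytic

For a measurable set $X\subset\overline{\mathbb D}$ of area $|X|$ and a bounded function $g:X\to\mathbb C^N$, put
$$T_Xg(\zeta)=\frac1\pi\int_X\Big(\frac1{\zeta-\xi}-\frac1{1-\xi}\Big)g(\xi)\,d^2\xi .$$
This is the Cauchy transform, normalised to vanish at $1$. It is Hölder continuous. On any open subset of $X$ where $g$ is locally Hölder, it is $C^1$ and satisfies $\partial_{\bar\zeta}T_Xg=g$ [V, Chapter I]. Among sets of given area, $\int_X|\zeta-\xi|^{-1}d^2\xi$ is largest for a round disc centred at $\zeta$. Hence
$$\|T_Xg\|_\infty\le3|X|^{1/2}\|g\|_\infty. \tag{1}$$

**Lemma 2.** *Let $u:\overline{\mathbb D}\to M$ be smooth. There are a closed ball $B\subset\mathbb C^N$ about $0$ and smooth maps $E:\overline{\mathbb D}\times B\to M$ and $F:\overline{\mathbb D}\times B\to\mathbb C^N$, with $E(\zeta,w)$ holomorphic in $w$, such that*
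$$E(\zeta,0)=u(\zeta),\qquad \partial_{\bar\zeta}E+\partial_wE\cdot F=0. \tag{2}$$
*For every compact $K\subset\overline{\mathbb D}$ of sufficiently small area, the equation*
$$v=T_K\big[F(\cdot,v(\cdot))\big] \tag{3}$$
*has a unique continuous solution $v:\overline{\mathbb D}\to B$. The map $E(\zeta,v(\zeta))$ is holomorphic in the interior of $K$.*

*Proof.* Cover $u(\overline{\mathbb D})$ by holomorphic charts $U_1,\dots,U_m$. Take a smooth partition of unity $\chi_i$ on $\overline{\mathbb D}$ with $u(\operatorname{supp}\chi_i)\subset U_i$.

For small $w=(w^1,\dots,w^m)\in(\mathbb C^n)^m$, define $E(\zeta,w)$ as follows. Start at $u(\zeta)$, add $\chi_1(\zeta)w^1$ in the first chart, then add $\chi_2(\zeta)w^2$ in the second chart, and so on. A step with $\chi_i(\zeta)=0$ does nothing.

The map $E$ is smooth, and it is holomorphic in $w$. The derivative $J=\partial_wE$ is onto at $w=0$, because some $\chi_i(\zeta)$ is nonzero. So it is onto for $w$ in a small ball $B$. Let $F$ be the solution of $JF=-\partial_{\bar\zeta}E$ of least norm. In any chart $F=-J^*(JJ^*)^{-1}\partial_{\bar\zeta}E$, so $F$ is smooth.

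In particular, $F$ is bounded and uniformly Lipschitz in $w$. By (1), the right side of (3) is a contraction of $C(\overline{\mathbb D},B)$ into itself when $|K|$ is small. Its fixed point $v$ is Hölder. Hence $v$ is $C^1$ in the interior of $K$, with $\partial_{\bar\zeta}v=F(\zeta,v)$ there. The chain rule and (2) give $\partial_{\bar\zeta}[E(\zeta,v(\zeta))]=0$. ∎

**Proposition 3.** *Every positive disc is homotopic to an analytic disc.*

*Proof.* After smoothing away from the crossings $z_1,\dots,z_k$, we may assume that the disc $u$ is smooth. Take $E$ and $F$ from Lemma 2. Below, $\rho>0$ is small and all implied constants are independent of $\rho$.

*Shrinking the source.* Choose distinct points $x_j\in(-1,1)$ and take $\Phi$ from Lemma 1. Let $\Delta_j$ be the open disc of radius $\rho$ about $z_j$. For $0<\varepsilon\le1$ put
$$K^\varepsilon=\Phi\big(\{x+iy:\ x^2+y^2/\varepsilon^2\le1\}\big)\cup\bigcup_j\overline{\Delta_j}.$$
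The set $\Phi^{-1}(K^\varepsilon)$ is an ellipse with round discs strung on its axis. It is obtained from $\overline{\mathbb D}$ by shrinking vertical chords. So the $K^\varepsilon$ form an isotopy of closed Jordan domains with $K^1=\overline{\mathbb D}$. Their boundaries contain $1$ and miss every $\Delta_j$.

Take $\varepsilon=\rho^4$ and write $K=K^\varepsilon$. Then $u$ is homotopic to $u|_K$.

*The correction.* Since $|K|=O(\rho^2)$, equation (3) has a solution $v$, and $v=O(\rho)$ by (1). Put
$$g_s(\zeta)=E(\zeta,sv(\zeta)),\qquad 0\le s\le1.$$
Then $g_0=u$, $g_s(1)=w_0$, and $g_1$ is holomorphic inside $K$. It remains to prove that, for small $\rho$,
$$g_s(\zeta)\in W\quad\text{for all } s\in[0,1] \text{ and } \zeta\notin\textstyle\bigcup_j\Delta_j . \tag{4}$$
Then $g_s|_K$ is a homotopy of discs from $u|_K$ to an analytic disc.

*Proof of (4).* Fix a small $r>0$, independent of $\rho$. First let $\zeta=z_j+h$ with $\rho\le|h|\le r$.

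The part of $K$ outside the discs has area $O(\rho^4)$, so by (1) it contributes $O(\rho^2)$ to (3). The discs $\Delta_l$ with $l\ne j$ also contribute $O(\rho^2)$, because the kernel is bounded there. On $\Delta_j$ we have $F(\xi,v(\xi))=F(z_j,0)+O(\rho)$, and by (1) the error contributes $O(\rho^2)$. The mean value property gives $\frac1\pi\int_{\Delta_j}(\zeta-\xi)^{-1}d^2\xi=\rho^2/h$. Therefore
$$v(z_j+h)=F(z_j,0)\,\frac{\rho^2}{h}+O(\rho^2).$$

By Taylor's formula,
$$\varphi(E(z_j+h,w))=\alpha h+\beta\bar h+\ell(w)+O(|h|^2+|w|^2),$$
where $\ell$ is complex linear. Equation (2) gives $\ell(F(z_j,0))=-\beta$. Hence
$$\varphi(g_s(z_j+h))=\alpha h+\Big(1-\frac{s\rho^2}{|h|^2}\Big)\beta\bar h+O(|h|^2).$$
The factor in parentheses lies in $[0,1]$, so the modulus is at least $(|\alpha|-|\beta|)|h|-C|h|^2$. The crossing is positive, so this lower bound is positive once $r$ is small enough.

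Finally, the points at distance at least $r$ from all crossings are mapped by $u$ into a fixed compact subset of $W$. Since $v=O(\rho)$, (4) holds at these points too when $\rho$ is small. ∎

## 4. Proof of Theorem A

**The set $S$ consists exactly of the classes of positive discs.** One inclusion is Proposition 3. The other is Rudolph's perturbation argument [Ru, Lemma 1], applied locally.

The crossings of an analytic disc $f$ form a compact analytic subset of $\mathbb D$, hence a finite set. In a chart at each crossing, replace $f$ by $f+\chi c$. Here $\chi$ is a cutoff with small support, equal to $1$ near the crossing, and $c\in\mathbb C^n$ is small. The class is unchanged, and all new crossings lie in the interior of $\{\chi=1\}$, where the map is holomorphic. By Sard's theorem the new disc is transverse for almost every $c$. It is positive because $\beta=0$ at each crossing.

**The set $S$ is a submonoid.** The product in $G$ is defined by collapsing the diameter $[-1,1]$ to the base point and using one disc on each half. A product of positive discs is therefore positive. The constant disc is also positive.

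**(1)** If $a$ and $a^{-1}$ lie in $S$, then $\nu(a)\ge0$ and $-\nu(a)\ge0$. So a positive representative of $a$ has no crossings. It maps into $W$, and hence $a=e$.

**(2)** Represent $a\in G$ by a transverse disc. Precompose it with a diffeomorphism from Lemma 1 so that its positive crossings lie in the open upper half-disc and its negative crossings lie in the open lower half-disc.

The diameter now maps to a path in $W$ ending at $w_0$. Contract this path to $w_0$, and extend the contraction to a homotopy supported near the diameter, with values in $W$ there. This writes $a$ as the product of a positive disc and a disc with only negative crossings.

The inverse of $[u]$ is $[u(\bar\zeta)]$, and reflection reverses signs. So the second factor lies in $S^{-1}$, and $a\in SS^{-1}$. Exchanging the two half-discs gives $a\in S^{-1}S$.

**(3)** For $a,b\in S$, write $a^{-1}b=cd^{-1}$ with $c,d\in S$. Then $ac=bd$. Similarly, writing $ab^{-1}=c^{-1}d$ gives $ca=db$. ∎

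## 5. The injectivity theorem

Let $\mathcal A$ be the space of analytic discs, with the uniform topology. Let $\mathcal R^\pm$ be the space of continuous discs with finitely many crossings, each of nonzero local index. Theorem 8.4 of [DP] asserts that analytic discs in the same component of $\mathcal R^\pm$ lie in the same component of $\mathcal A$.

Call a homotopy $u_t$ *transverse* if each $u_t$ is transverse and $u_t(\zeta)$ is smooth in $(t,\zeta)$ near the crossings. The argument in [DP] reduces to transverse homotopies by using that $\mathcal R^\pm$ is open. But it is not open. For $M=\mathbb C$ and $A=\{0\}$, the disc $x^3+iy$ is a limit of the discs $(1-\varepsilon)x^3+\varepsilon x^2+iy$, which have a crossing of index zero.

We first prove the assertion for transverse homotopies, and then disprove it for $\mathcal R^\pm$.

**Theorem B.** *Analytic discs $u_0,u_1$ joined by a transverse homotopy are joined by a path in $\mathcal A$.*

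*Proof.* We may assume that $u_t(\zeta)$ is smooth on $[0,1]\times\mathbb D$ and that $\partial_{\bar\zeta}u_t$ extends continuously to $[0,1]\times\overline{\mathbb D}$. To arrange this, deform each end $f$ through the transverse discs
$$f(\lambda\zeta)+\chi(\zeta)\,(w_0-f(\lambda)),\qquad \lambda_0\le\lambda\le1.$$
Here $\lambda_0$ is close to $1$, the cutoff $\chi$ is supported near $1$ with $\chi(1)=1$, and the addition takes place in a chart at $w_0$. This family has the required regularity, and its member at $\lambda_0$ is smooth on $\overline{\mathbb D}$. Smooth the resulting homotopy between the two smooth discs away from its crossings, and make the family stationary near the junctions.

By the implicit function theorem, the crossings form disjoint smooth paths $z_j(t)$. They are positive at $t=0$, hence for all $t$.

Now run Section 3 with the parameter $t$, using a partition of unity on $[0,1]\times\overline{\mathbb D}$ and the family $\Phi_t$ from Lemma 1. The map $E_t$ depends holomorphically on its starting point $u_t(\zeta)$, so the only derivative of $u_t$ in $F_t$ is $\partial_{\bar\zeta}u_t$. Thus $F_t$ is jointly continuous, uniformly Lipschitz in $w$, and smooth over $\mathbb D$. This is all that Section 3 uses.

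By compactness, one value of $\rho$ works for all $t$. The contractions (3) are uniform and depend continuously on $t$, so their fixed points $v_t$ are continuous in $t$. For $t=0,1$ we have $F_t(\zeta,0)=0$, and hence $v_t=0$ by uniqueness.

The analytic discs $E_t(\zeta,v_t(\zeta))$ on $K_t$ therefore join $u_0|_{K_0}$ to $u_1|_{K_1}$. For $i=0,1$, the restrictions $u_i|_{K_i^\varepsilon}$ join these ends to $u_i$.

Radó's theorem [Go, Theorem II.5.2] says that normalised Riemann maps vary continuously in $C(\overline{\mathbb D})$ when the parametrised boundary Jordan curves vary continuously. So we obtain a path in $\mathcal A$. Its ends are $u_0$ and $u_1$ up to automorphisms of $\mathbb D$ fixing $1$, and these automorphisms form a connected group. ∎

**Proposition 4.** *Let $M=\mathbb C^2$ and $A=\{\varphi=0\}$, where $\varphi(p,q)=4p^3+27q^2$. There are analytic discs in the same path component of $\mathcal R^\pm$ but in different components of $\mathcal A$.*

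*Proof.* Here $\pi_1(W)$ is the braid group $\langle a,b\mid aba=bab\rangle$, and $a,b$ are positive meridians. We use Auroux's identity [Au, Proposition 3.1]:
$$(a^{-2}ba^2)\cdot b\cdot b\cdot(a^2ba^{-2})=(a^{-3}ba^3)\cdot b\cdot(a^3ba^{-3})\cdot a .$$
Both sides equal $c^2a^{-8}$, where $c=(ab)^3$ is central, because $(ba^2)^2=c$ and $(ba^3)^3=c^2$. As Auroux notes, the images of the left factors in the symmetric group $\mathfrak S_3$ generate a group of order two, while those of the right factors generate $\mathfrak S_3$.

For a transverse disc $u$, let $\operatorname{Mon}(u)$ be the image of $\pi_1(\overline{\mathbb D}\setminus u^{-1}(A),1)$ in $\mathfrak S_3$. Each factor above bounds a disc with exactly one crossing, which is positive. Multiply these discs on each side and apply Proposition 3. We obtain analytic discs $f_0,f_1$ with homotopic boundary loops. By (4) and the argument principle, $\varphi\circ f_i$ has exactly four zeros, all simple, and the correction preserves $\operatorname{Mon}$. Thus $\operatorname{Mon}(f_0)\ne\operatorname{Mon}(f_1)$.

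*The discs are joined in $\mathcal R^\pm$.* For $\mu>0$, the scaling $\mu\cdot(p,q)=(\mu^2p,\mu^3q)$ preserves $A$ and $W$. For $0\le\lambda\le1$ put
$$f_i^\lambda(\zeta)=\mu\cdot f_i(\zeta/\mu),\qquad \mu=\max(\lambda,|\zeta|),\qquad f_i^0(0)=0.$$
This is a continuous path of discs with $f_i^1=f_i$. For $\lambda>0$ there are four crossings of index $1$. The disc $f_i^0$ is the cone on the boundary loop and has one crossing, of index $4$. Coning a homotopy between the two boundary loops joins $f_0^0$ to $f_1^0$ in $\mathcal R^\pm$.

*The discs lie in different components of $\mathcal A$.* Here $\mathcal A$ is open in a complex affine Banach space. If the discs lay in one component, Bernstein approximation would give a path $f_t$ in $\mathcal A$ joining them that is polynomial in $t$. Then $f_t\in\mathcal A$ for $t$ in a connected complex neighbourhood $V$ of $[0,1]$.

Let $z_1,\dots,z_4$ be the zeros of $\varphi\circ f_t$. The function $\prod_{j\neq l}(z_j-z_l)$ is holomorphic in $t$ and nonzero at $0$ and $1$. Join $0$ to $1$ in $V$ by a path avoiding its zeros. Along this path the four crossings stay distinct, so $\operatorname{Mon}(f_t)$ is constant. This is a contradiction. ∎

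## 6. The product for an arbitrary domain

Now let $W$ be any domain in $M$, and let $\eta_1$ be the set of components of $\mathcal A$. The following corresponds to [DP, Theorem 4.2].

**Theorem C.** *Gluing discs at the base point makes $\eta_1$ a monoid. The natural maps from $\eta_1$ to $\pi_2(M,W,w_0)$ and $\pi_1(W,w_0)$ are homomorphisms.*

Only here do we use Stein theory, through two facts that [DP] also quotes:

- If $K\subset\mathbb C$ is compact with connected complement, then the graph of a continuous map $K\to M$, holomorphic in the interior, has a Stein neighbourhood in $\mathbb C\times M$ [P, Theorem 3.1].
- A Stein manifold embeds in some $\mathbb C^N$ as a holomorphic retract of an open set [GR].

*Proof.* Use the closed upper half-plane as the source, with base point $\infty$, and fix a metric on $M$. Call $g\in\mathcal A$ an *$\varepsilon$-gluing* of $f_1,\dots,f_m\in\mathcal A$ if there are reals $\tau_1<\dots<\tau_m$, with gaps greater than $1/\varepsilon$, such that
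$$\operatorname{dist}\big(g(z),f_i(z-\tau_i)\big)<\varepsilon\quad\text{whenever $\tau_i$ is a nearest of these points to $z$.}$$
We claim that $\varepsilon$-gluings exist for every $\varepsilon$, and that for small $\varepsilon$ they all lie in one component.

Choose conformal maps $\kappa_i$ of the half-plane onto triangles that meet only at their common vertex $0=\kappa_i(\infty)$. The images of the maps $\tilde f_i=(\kappa_i,f_i)$ form a graph, which has a Stein neighbourhood $U$. Embed $U$ in $\mathbb C^N$ with $(0,w_0)$ at the origin. Let $R$ be the holomorphic retraction onto $U$ followed by the projection to $M$. Put
$$\Sigma_\tau(z)=\sum_i\tilde f_i(z-\tau_i)\in\mathbb C^N .$$
As the gaps grow, all terms except the one with $\tau_i$ nearest to $z$ tend to zero uniformly. So $R\circ\Sigma_\tau$ is an $\varepsilon$-gluing when the gaps are large. The $\tau$ whose gaps exceed a given bound form a convex set, so these discs lie in one component.

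If $g$ is any $\varepsilon$-gluing with $\varepsilon$ small, then $\tilde g(z)=(\sum_i\kappa_i(z-\tau_i),g(z))$ takes values in $U$ and is uniformly close to $\Sigma_\tau$. The path $R((1-s)\tilde g+s\Sigma_\tau)$ joins $g$ to $R\circ\Sigma_\tau$ in $\mathcal A$. This proves the claim.

The component is locally constant in $(f_1,\dots,f_m)$, since fine gluings of nearby discs are $\varepsilon$-gluings of the $f_i$. The case $m=2$ therefore defines a product on $\eta_1$.

The constant disc is a unit, because $f$ is an $\varepsilon$-gluing of $(f,w_0)$ and of $(w_0,f)$ for every $\varepsilon$. If $g$ is an $\varepsilon/2$-gluing of $(f_1,f_2)$, then every sufficiently fine gluing of $(g,f_3)$ is an $\varepsilon$-gluing of $(f_1,f_2,f_3)$. The same holds for the other bracketing, so the product is associative.

Finally, perturb $f_1$ and $f_2$ slightly to continuous discs that are constant near $\infty$. A fine gluing is uniformly close to their topological product, hence homotopic to it. So the natural maps are homomorphisms. ∎

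The proof also applies when $W$ is a Riemann domain over $M$, with distances between boundary values measured in $W$. Every boundary loop constructed above is uniformly close to the projection of a loop in a fixed compact subset of $W$, and so it lifts.

## References

[Au] D. Auroux, *Factorizations in $SL(2,\mathbb Z)$ and simple examples of inequivalent Stein fillings*, arXiv:1311.0847.

[DP] D. Dharmasena and E. A. Poletsky, *Fundamental group and analytic disks*, Trans. Amer. Math. Soc. 371 (2019), 709–728; arXiv:1708.04530.

[FFW] J. E. Fornæss, F. Forstnerič and E. F. Wold, *Holomorphic approximation: the legacy of Weierstrass, Runge, Oka–Weil, and Mergelyan*, arXiv:1802.03924.

[Go] G. M. Goluzin, *Geometric Theory of Functions of a Complex Variable*, Amer. Math. Soc., 1969.

[Gr] M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989), 851–897.

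[GR] R. C. Gunning and H. Rossi, *Analytic Functions of Several Complex Variables*, Prentice-Hall, 1965, Chapters VII–VIII.

[NW] A. Nijenhuis and W. B. Woolf, *Some integration problems in almost-complex and complex manifolds*, Ann. of Math. 77 (1963), 424–489.

[P] E. A. Poletsky, *Stein neighborhoods of graphs of holomorphic mappings*, J. Reine Angew. Math. 684 (2013), 187–198; arXiv:1107.5034.

[Ro] J.-P. Rosay, *Approximation of non-holomorphic maps, and Poletsky theory of discs*, J. Korean Math. Soc. 40 (2003), 423–434.

[Ru] L. Rudolph, *Algebraic functions and closed braids*, Topology 22 (1983), 191–202; arXiv:math/0411316.

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
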